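# Terahertz-tunable single-photon Raman emission from the spin of a color center

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show theoretically that the spin of a cavity-coupled silicon-vacancy center can emit single Raman photons over several terahertz. Keeping all eight electronic levels, we find the exact maximum of the Raman cooperativity over laser polarizations. For a cavity polarized along the defect axis in a weak magnetic field, time-reversal symmetry makes this maximum collapse beyond a detuning of order 100 GHz. For a cavity polarized normal to a mirror plane of the defect, an explicit laser polarization retains the full cooperativity at every detuning. With a worst-case bound on a model phonon sideband and a cooperativity of 128, the weak-drive single-photon fidelity exceeds 0.9 across 4.8 THz, before collection loss and spin decoherence. This predicted window is 48 times the 99 GHz demonstrated with a color center.

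---

Quantum networks built from solid-state emitters need photons of one frequency from defects that each have a different resonance. Raman emission meets this need by letting a laser set the photon frequency. Its usefulness depends on how far the frequency can be moved while the source still delivers one photon in one mode.

For the silicon-vacancy (SiV⁻) center in diamond, Sun *et al.* [1] used a cavity to extend the Raman tuning range from 10 GHz [2] to 99 GHz, the largest value known to us for a color center. Two problems remain. First, their Λ-system used short-lived orbital states, so re-excitation prevented pure single-photon emission. They suggested using spin sublevels, and Knall *et al.* [3] have since built a spin-based source that operates near resonance. Second, a spin is not a Λ-system at large detuning. Three-level theory gives an efficiency $C/(1+C)$ at any detuning, where $C$ is the cooperativity [4], but spin-flip amplitudes through different excited states tend to cancel [5]. The alternative of strain tuning has reached the 100 GHz scale for SiV⁻ centers [6], 3.2 GHz for a coherently cavity-coupled tin-vacancy center [7], and 1.15 THz for a quantum dot in a bulk sample [8].

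In this Letter, we determine when the cancellation is unavoidable and give a configuration that removes it. Several ingredients have precedents. Orbital angular momentum in the ground state preserves far-detuned Raman coupling in lanthanide atoms [9]. Takou and Economou used laser polarization to null individual SiV⁻ transitions during optical gates [10]. Detuning is known to reduce phonon errors in three-level sources [1,11,12]. Our contributions are the exact multilevel optimum, a polarization that attains the three-level cooperativity at all detunings, and fidelity bounds that include re-excitation and the phonon sideband. All results are analytic, and we report no measurement or simulation.

The ground and excited manifolds each contain two orbitals (Pauli matrices $\tau$) and a spin (Pauli matrices $\sigma$). With $\hbar=1$ and $z$ along the defect axis, their Hamiltonians are [6,13]

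$$H_j=\omega_j-\tfrac12\left(\lambda_j\tau_y\sigma_z+\epsilon_j\tau_z+\epsilon_j'\tau_x\right)+H_{\rm Zeeman},\qquad j=g,e, \tag{1}$$

where $\omega_g=0$, $\lambda_j$ is the spin-orbit splitting, and $\epsilon_j,\epsilon'_j$ describe strain. The laser couples the ground manifold to the excited manifold through

$$D=\ell_z+\ell_x\tau_z+\ell_y\tau_x, \tag{2}$$

where the complex numbers $\ell_{x,y,z}$ are proportional to its field components. The cavity couples through an operator $G$ of the same form and loses energy at rate $\kappa$. Each excited state decays at total rate $\gamma$, with arbitrary branching.

The emitter starts in the upper Zeeman level $|g_1\rangle$ of the lowest doublet and ends in the lower level $|g_2\rangle$. Their energies differ by $\omega_Z=E_1-E_2$. As in Ref. [1], the cavity is tuned to the desired photon frequency $\omega_c$. This frequency lies $\Delta>0$ below the transition from $|g_2\rangle$ to the lowest excited level, and the laser frequency is $\omega_c-\omega_Z$. A weak drive admixes to $|g_1\rangle$ an excited amplitude $|\chi\rangle$ given by

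$$K|\chi\rangle=-D|g_1\rangle,\qquad K=A-\frac{i\gamma}{2}-G\,\frac{1}{H_g-E_2-i\kappa/2}\,G^\dagger, \tag{3}$$

with $A=H_e-\omega_c-E_2$. The Raman rate is $R=4|\langle g_2|G^\dagger|\chi\rangle|^2/\kappa$. We call its ratio to the emitter decay rate, $C_{\rm eff}=R/(\gamma\|\chi\|^2)$, the Raman cooperativity.

We first optimize the laser polarization. Three field components control four excited amplitudes, so one constraint remains. It is the Van Vleck cancellation [14], $\langle\Theta g_1|D|g_1\rangle=0$, where $\Theta$ is time reversal. In Sec. 1 of the Supplementary Materials we prove that, for any strain, magnetic field and detuning,

$$\max_D C_{\rm eff}=\frac{4\|Gg_2\|^2}{\kappa\gamma}\,\sin^2\vartheta, \tag{4}$$

where $\vartheta$ is the angle between $G|g_2\rangle$ and $K^\dagger\Theta|g_1\rangle$. Equality holds whenever spin and orbit are entangled in $|g_1\rangle$. Otherwise the right side is an upper bound.

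Consider a cavity that couples to the strong axial dipole, $G=g_\parallel$, and let $C_\parallel=4g_\parallel^2/\kappa\gamma$. In the weak-field limit $\Theta|g_1\rangle=|g_2\rangle$ up to a phase, and Eq. (4) gives

$$C_{\rm eff}\le C_\parallel\,\frac{w^2}{w^2+\Delta^2}, \tag{5}$$

where $w$ is the standard deviation of $H_e$ in the spin-orbital state $|g_2\rangle$. For the emitter specified below, $w/2\pi=73$ GHz. At a detuning of 5 THz its cooperativity falls more than 4000-fold, whatever the laser polarization.

We now remove this limit. Let $y$ be normal to a mirror plane of the defect, and polarize the cavity along $y$, so that $G=g\tau_x$. Apply the magnetic field along $y$ as well, $H_{\rm Zeeman}=b\sigma_y/2$, and let the strain respect the mirror, $\epsilon'_j=0$. An example is a [111] defect in the transverse-electric mode of a [110] nanobeam on a (001) chip, strained along the beam.

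The parity $M=\tau_z\sigma_y$ then commutes with $H_g$, $H_e$ and $K$, while $G$ and $\Theta$ both reverse it. The states $|g_1\rangle$ and $|g_2\rangle$ have opposite parity. Hence so do $G|g_2\rangle$ and $K^\dagger\Theta|g_1\rangle$, and $\vartheta=\pi/2$ at every detuning.

To write down the optimal polarization, take $0<b\le\epsilon_g$ and define

$$\delta_{1,2}=\sqrt{\lambda_g^2+(\epsilon_g\mp b)^2},\quad \theta_n=\arcsin\frac{\lambda_g}{\delta_n},\quad c_n=\cos\frac{\theta_n}{2},\quad s_n=\sin\frac{\theta_n}{2}.$$

Then $\omega_Z=(\delta_2-\delta_1)/2$. Let $\Gamma=4g^2/\kappa$, let $\delta_e$ be the full width of the excited manifold, and set $\tilde\Delta=\Delta+\delta_e/2-i(\gamma+\Gamma)/2$. For a small amplitude $\alpha>0$, choose $\ell_y=0$ and

$$\begin{aligned}\ell_z+\ell_x&=\frac{\alpha}{2c_1}\left[(2\tilde\Delta-\epsilon_e+b)s_2+\lambda_ec_2\right],\\ \ell_z-\ell_x&=-\frac{\alpha}{2s_1}\left[(2\tilde\Delta+\epsilon_e-b)c_2+\lambda_es_2\right].\end{aligned} \tag{6}$$

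This drive excites only the superposition that the cavity connects to $|g_2\rangle$ (Sec. 2). The Raman rate $R$ and the total rate $r_1$ of all other scattering from $|g_1\rangle$ are

$$R=\Gamma\alpha^2,\qquad r_1=\gamma\alpha^2,\qquad C_{\rm eff}=C\equiv\frac{4g^2}{\kappa\gamma}\quad\text{for all }\Delta. \tag{7}$$

At this order the cavity emits neither Rayleigh light nor Raman light into the upper orbital branch from $|g_1\rangle$.

A strong transverse field also relieves the cancellation for an axial cavity. There Eq. (4) tends at large detuning to $C_\parallel\xi^2$, with $\xi=\sin[(\theta_1-\theta_2)/2]$. However, $\xi=|\langle g_2|\tau_x|g_1\rangle|$ is also the matrix element for spin-lattice relaxation, so that gain costs spin lifetime. Equation (7) contains no factor of $\xi$.

Single-photon emission further requires that the laser rarely scatter from the final state. We show in Sec. 3 that, for $g\le\omega_Z$, the total scattering rate from $|g_2\rangle$ obeys

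$$r_2\le(\gamma+L\Gamma)\,p_0^2\alpha^2,\qquad p_0=\mu+\frac{\mu(b+\omega_Z+\Gamma)+\lambda_e\xi/\sin\theta_1}{\Delta}, \tag{8}$$

where $\mu=\delta_1/\delta_2<1$ and $L=(1+16\omega_Z^2/\kappa^2)^{-1}$. Two effects suppress re-excitation. A second photon misses the cavity resonance by at least $2\omega_Z$, and at large detuning the polarization (6) makes $|g_2\rangle$ darker than $|g_1\rangle$ by the factor $\mu^2$.

We define the fidelity $F$ as the overlap of the cavity output with a pure one-photon wave packet, without postselection. It therefore counts emitter decay, extra photons and timing jitter as errors. For a square pulse of optimal length and $\alpha\to0$ (Sec. 4),

$$F\ge\frac{R}{R+r_1}\,\beta^{\beta/(1-\beta)},\qquad \beta=\frac{r_2}{R+r_1}. \tag{9}$$

As an example, take $(\lambda_g,\lambda_e,\epsilon_g,\epsilon_e)/2\pi=(50,260,60,84)$ GHz, a moderately strained center with a zero-field splitting of 78 GHz. Take also $(g,\kappa,\gamma)/2\pi=(4,5,0.1)$ GHz, so that $C=128$. This $g$ is half the measured value of about 8 GHz [15], because the transverse dipole is half the axial one [13]. A loaded linewidth of 4.8 GHz has been measured in a separate device [16]. For both fields in Table I, Eqs. (7)–(9) give $F>0.92$ at every detuning above 200 GHz.

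Finally, we include phonons, which set the actual range. A far-detuned laser virtually excites the phonon sideband, which adds loss and can interfere with the Raman amplitude. We model the sideband as any set of mirror-symmetric levels that decay at rate $\gamma$ and lie at least $\omega_v$ above the lowest excited level. Its strengths relative to the zero-phonon lines are at most $S_\parallel$ for axial and $S_\perp$ for transverse polarization. Define

$$S=S_\parallel+S_\perp,\quad \Lambda=\Delta+\delta_e+\gamma+2\Gamma,\quad \eta=\frac{S\Lambda}{\sqrt2\,s_1(\Delta+\omega_v)},\quad p=p_0+\frac{2\Gamma\eta}{\Delta}.$$

If $\eta<1$ and $\sqrt L(p+\eta)\le2$, a slight readjustment of Eq. (6) gives (Sec. 5)

$$\begin{aligned}R/\alpha^2&\ge\Gamma(1-\eta)^2,\\ r_1/\alpha^2&\le\gamma(1+\eta^2/S)+L\Gamma\eta^2,\\ r_2/\alpha^2&\le\gamma(p^2+\eta^2/S)+L\Gamma(p+\eta)^2.\end{aligned} \tag{10}$$

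These bounds allow fully destructive interference. Table I evaluates them for $S=1.3$, the largest value compatible with a 70% zero-phonon fraction, and $\omega_v/2\pi=10$ THz, the position of the first sideband peak [17]. This choice lumps the low-frequency acoustic tail into that peak.

| $\Delta/2\pi$ (THz) | 0.2–0.5 | 0.5–1 | 1–2 | 2–5 |
|---|---|---|---|---|
| $b/2\pi=20$ GHz (0.7 T, $\xi^2=0.028$) | 0.88 | 0.89 | 0.84 | 0.48 |
| $b/2\pi=60$ GHz (2.1 T, $\xi^2=0.31$) | 0.91 | 0.95 | 0.95 | 0.91 |

TABLE I. Lower bounds on the weak-drive fidelity, including the model sideband. Each entry holds throughout its interval.

Thermal phonons can also excite the emitter for real, producing the spontaneous emission identified in Ref. [1]. That work treated diagonal electron-phonon coupling. In Sec. 6 we bound the one-phonon rate for arbitrary coupling matrices, including those that mix orbitals. For any spectral density with $J(\omega)\le\omega$, this rate is below $10^{-4}\,\Gamma\alpha^2$ throughout Table I at temperatures up to 0.5 K.

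In conclusion, we have found the optimal Raman cooperativity of an SiV⁻ spin and a geometry in which it is independent of detuning. Within the stated model, the scheme yields single photons with fidelity above 0.9 over 4.8 THz. Diamond cavities have been tuned by about 18 THz without loss of quality factor [18], and the formulas apply equally to the other group-IV centers.

An experiment will face costs that $F$ omits. Collection multiplies $F$ by the fraction of cavity decay entering the waveguide, about one half in Ref. [16]. The pulse must also be short compared with the spin relaxation and dephasing times. Scaling measured orbital rates [19] suggests a spin lifetime of only a few microseconds at the higher field in Table I.

As a rough estimate, $\alpha^2=10^{-3}$ gives pulses of order 100 ns and requires Rabi frequencies near $0.1\Delta$, far above those of Ref. [1]. Heating must then be controlled, and the light shift requires relative intensity noise below about $\Gamma/\Delta$. Moreover, $\eta$ grows with strain. Equation (7) still holds for the 544 GHz splitting of Ref. [1], but Eq. (10) gives no guarantee there, so moderately strained centers are preferable.

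# Supplementary Materials

## 1. Derivation of the optimal Raman cooperativity

We use the rotating-wave approximation in the frame of the laser frequency $\omega_L=\omega_c-\omega_Z$. Between quantum jumps the system evolves under

$$H_{\rm eff}=H_g\oplus(H_e-\omega_L-i\gamma/2)+(\omega_Z-i\kappa/2)a^\dagger a+(D+Ga+{\rm h.c.}), \tag{S1}$$

where $a$ annihilates a cavity photon. To first order in $D$, the state $|g_1,0\rangle$ acquires components $|\chi,0\rangle$ and $|\phi,1\rangle$, with $\phi$ in the ground manifold. As in standard adiabatic elimination [20], they satisfy

$$(A-i\gamma/2)\chi+G\phi=-Dg_1,\qquad (H_g-E_2-i\kappa/2)\phi=-G^\dagger\chi. \tag{S2}$$

Eliminating $\phi$ gives Eq. (3), and $R=\kappa|\langle g_2|\phi\rangle|^2$. The matrix $K$ is invertible because its imaginary part is at most $-\gamma/2$.

Write $g_1$ as a $2\times2$ matrix $\Psi$ with orbital rows and spin columns, so that $Dg_1$ corresponds to $D\Psi$. Equation (2) ranges over all complex symmetric matrices. Time reversal is complex conjugation followed by $i\sigma_y$. Therefore

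$$\langle\Theta g_1|D|g_1\rangle={\rm tr}\left(i\sigma_y\Psi^{\mathsf T}D\Psi\right)=0,$$

since $\sigma_y$ is antisymmetric and $\Psi^{\mathsf T}D\Psi$ is symmetric.

If $g_1$ is entangled, $\Psi$ is invertible and $D\mapsto D\Psi$ is injective. Its three-dimensional image is then the whole orthogonal complement of $\Theta g_1$. By Eq. (3), the attainable $\chi$ are exactly the vectors orthogonal to $K^\dagger\Theta g_1$. On this subspace, $|\langle Gg_2|\chi\rangle|^2/\|\chi\|^2$ is largest when $\chi$ is the projection of $Gg_2$, and its value is then $\|Gg_2\|^2\sin^2\vartheta$. This proves Eq. (4).

For an axial cavity in a weak field,

$$K^\dagger g_2=\left[A+i\gamma(1+C_\parallel)/2\right]g_2.$$

The component perpendicular to $g_2$ has norm $w$. The parallel component has modulus at least $\langle g_2|A|g_2\rangle\ge\Delta$, which proves Eq. (5).

For $\epsilon'_j=0$, every state of the zero-field lower doublet has $\langle\tau_y\sigma_z\rangle=\lambda_g/\delta_g$ and $\langle\tau_z\rangle=\epsilon_g/\delta_g$, where $\delta_g$ is the zero-field splitting. Hence $w=|\lambda_e\epsilon_g-\lambda_g\epsilon_e|/2\delta_g$.

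As $\Delta\to\infty$, $K/\Delta\to1$ and Eq. (4) tends to

$$\frac{4}{\kappa\gamma}\left(\|Gg_2\|^2-|\langle\Theta g_1|G|g_2\rangle|^2\right). \tag{S3}$$

For the transverse cavity in a weak field with arbitrary strain, this equals $C(1-\epsilon_g'^2/\delta_g^2)>0$. Strain that breaks the mirror thus reduces the asymptotic cooperativity only at second order in $\epsilon'_g$.

## 2. Derivation of the laser polarization

The operators $X=\tau_y\sigma_z$ and $Z=\tau_z$ anticommute, square to one, and commute with $M$. They act as Pauli matrices in sector 1 ($M=+1$) and in sector 2 ($M=-1$). Since $\sigma_y=MZ$,

$$H_j=\omega_j-\tfrac12\left[\lambda_jX+(\epsilon_j-Mb)Z\right]. \tag{S4}$$

The ground energies in sector $n$ are $\pm\delta_n/2$, and the lower state is $g_n=(c_n,s_n)^{\mathsf T}$.

The operator $\tau_x$ anticommutes with $M$, $X$ and $Z$. After fixing the relative phase of the sectors, it maps sector 2 to sector 1 by

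$$Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

Time reversal commutes with $X$ and $Z$ and reverses $M$. Thus $\Theta g_1$ is the vector $(c_1,s_1)^{\mathsf T}$ in sector 2, up to a phase. It follows that

$$|\langle g_2|\tau_x|g_1\rangle|^2=1-|\langle\Theta g_1|g_2\rangle|^2=\xi^2.$$

With Eq. (S3), this gives the axial limit $C_\parallel\xi^2$.

For $\ell_y=0$, the laser acts in both sectors as $D={\rm diag}(\ell_z+\ell_x,\ell_z-\ell_x)$. We require

$$\chi_1=\alpha Qg_2=\alpha(-s_2,c_2)^{\mathsf T}.$$

The second of Eqs. (S2) gives $\phi_1=-(2ig\alpha/\kappa)g_2$, which has no component on any other ground state. The first becomes

$$Dg_1=-\left[A_1-i(\gamma+\Gamma)/2\right]\chi_1, \tag{S5}$$

where $A_1$ is the restriction of $A$ to sector 1. Its two components are Eq. (6). The rates $\kappa\|\phi_1\|^2$ and $\gamma\|\chi_1\|^2$ are those of Eq. (7).

## 3. Bound on re-excitation

The excited amplitude attached to $g_2$ obeys $K_2\chi_2=-Dg_2$. By Eq. (S4),

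$$K_2=A_1+\omega_Z-bZ-\frac{i\gamma}{2}-\Sigma,\qquad \Sigma=g^2Q^{\mathsf T}\frac{1}{H_{g,1}+\omega_Z-E_2-i\kappa/2}\,Q,$$

where $H_{g,1}$ is the restriction of $H_g$ to sector 1.

Since $H_{g,1}+\omega_Z-E_2\ge2\omega_Z$, we have $\|\Sigma\|\le\Gamma\sqrt L/2\le g^2/2\omega_Z$. For the same reason, the cavity emission rate from $g_2$ is at most $L\Gamma\|\chi_2\|^2$. The matrix $A_1-bZ$ is the restriction of $A$ to sector 2, so it is at least $\Delta$. For $g\le\omega_Z$, the Hermitian part of $K_2$ is therefore at least $\Delta$, and $\|K_2^{-1}\|\le1/\Delta$.

Let $N={\rm diag}(c_2/c_1,s_2/s_1)$. As column vectors $g_2=Ng_1$, and $N$ commutes with $D$. Equation (S5) then gives

$$\begin{aligned}K_2\chi_2&=N\left[A_1-i(\gamma+\Gamma)/2\right]\chi_1\\&=K_2N\chi_1+(bZ-\omega_Z-i\Gamma/2+\Sigma)N\chi_1+[N,A_1]\chi_1.\end{aligned} \tag{S6}$$

Direct evaluation yields

$$\|N\chi_1\|=\alpha\frac{s_2c_2}{s_1c_1}=\alpha\mu,\qquad \|[N,A_1]\|=\frac{\lambda_e}{2}\left(\frac{c_2}{c_1}-\frac{s_2}{s_1}\right)=\frac{\lambda_e\xi}{\sin\theta_1}.$$

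Applying $K_2^{-1}$ to Eq. (S6) gives $\|\chi_2\|\le\alpha p_0$, which proves Eq. (8).

## 4. Derivation of the single-photon fidelity

Let $U(t)=e^{-iH_{\rm eff}t}$, which is a contraction, and let the pulse last a time $t_p$. Consider histories with one cavity emission at time $t$, no other jump, and final state $|g_2,0\rangle$. Their amplitude is

$$f(t)=\sqrt\kappa\,\langle g_2,0|U(t_p-t)\,a\,U(t)|g_1,0\rangle.$$

The output density operator is $|f\rangle\langle f|$ plus positive terms. Its fidelity with the normalized wave packet $f$ is therefore at least $\int_0^{t_p}|f|^2dt$.

At $\alpha=0$, the four ground levels with an empty cavity are simple real eigenvalues of $H_{\rm eff}$. The rest of the spectrum has imaginary part at most $-\min(\gamma,\kappa)/2$. The drive is bounded, so these eigenvalues and their left and right eigenvectors are analytic in $\alpha$ [21].

A normalized eigenvector $\psi$ decays at the rate $\gamma\|\psi_e\|^2+\kappa\|a\psi\|^2$, where $\psi_e$ is its excited part. The eigenvectors $\psi_1$ and $\psi_2$ that continue $g_1$ and $g_2$ thus decay at rates $R+r_1+O(\alpha^3)$ and $r_2+O(\alpha^3)$. Also $a\psi_1=|\phi_1,0\rangle+O(\alpha^2)$.

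Every vector $v$ obeys $\kappa\int_0^\infty\|aU(t)v\|^2dt\le\|v\|^2$. Replacing $|g_1,0\rangle$ and $\langle g_2,0|$ by the corresponding right and left eigenvectors therefore changes $f$ by $O(\alpha)$ in the $L^2$ norm. For $t_p=O(\alpha^{-2})$, we obtain

$$\int_0^{t_p}|f|^2dt=R\int_0^{t_p}e^{-(R+r_1)t}\,e^{-r_2(t_p-t)}\,dt+O(\alpha). \tag{S7}$$

The wave packet is a truncated exponential centered at $\omega_c$, up to a light shift of order $\alpha^2$. The integral is largest at

$$t_p=\frac{\ln(1/\beta)}{R+r_1-r_2},$$

where it equals the right side of Eq. (9). Rescaling time in Eq. (S7) shows that this maximum decreases with both $r_1/R$ and $r_2/R$. Upper bounds on these ratios may therefore be substituted. The argument is unchanged when further decaying excited levels are added.

## 5. Bounds including the phonon sideband

The laser and cavity couple to the sideband through $D_v=\ell_zV_z+\ell_xV_x$ and $gV_y$. The operators $V_z$ and $V_x$ are mirror-even and $V_y$ is mirror-odd, with $\|V_z\|^2\le S_\parallel$ and $\|V_{x,y}\|^2\le S_\perp$.

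To fix $S$, we take the strengths to be the same for all ground states and assume the 70% zero-phonon fraction also holds in absorption. The 2:1 dipole ratio then gives $(4S_\parallel+2S_\perp)/6=3/7$, so $S\le9/7<1.3$.

We divide all amplitudes by $\alpha$ and again choose $D$ so that $\chi_1=Qg_2$. Let $q_n$ be the norm of the sideband amplitude attached to $g_n$, and let $\zeta=\sqrt S/(\Delta+\omega_v)$. The Cauchy–Schwarz inequality and $s_1\le c_1$ give

$$\|D_v\|\le\sqrt{S\left(|\ell_z|^2+|\ell_x|^2\right)}\le\frac{\sqrt S\,\|Dg_1\|}{\sqrt2\,s_1}.$$

Adding the sideband terms to Eqs. (S2) and (S6), and using $\|N\|\le\sqrt2$, gives

$$\begin{aligned}g\|\phi_1\|&\le\tfrac{\Gamma}{2}\left(1+\sqrt S\,q_1\right),\\ g\|\phi_2\|&\le\tfrac{\Gamma}{2}\sqrt L\left(\|\chi_2\|+\sqrt S\,q_2\right),\\ \|Dg_1\|&\le\Delta+\delta_e+\tfrac\gamma2+g\|\phi_1\|,\\ q_n&\le\zeta\left(\frac{\|Dg_1\|}{\sqrt2\,s_1}+g\|\phi_n\|\right),\\ \|\chi_2\|&\le p_0+\frac{\Gamma\sqrt S}{2\Delta}\left(\sqrt2\,q_1+q_2\right).\end{aligned} \tag{S8}$$

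For $u=(q_1,q_2,\|\chi_2\|)$, these inequalities have the form $u\le c+Bu$, with $c>0$ and $B\ge0$ entrywise.

Substitute $\bar u=(\eta/\sqrt S,\eta/\sqrt S,p)$ on the right. The conditions $\eta<1$ and $\sqrt L(p+\eta)\le2$ bound the first two lines by $\Gamma$ and the third by $\Lambda-\Gamma$. Since $\sqrt2s_1\le1$, the last two lines then give $c+B\bar u\le\bar u$. Hence $B\bar u<\bar u$, so the spectral radius of $B$ is below one, and

$$u\le(1-B)^{-1}c\le\bar u.$$

The same estimate shows that the homogeneous system ($\chi_1=0$) has only the zero solution. The square linear system that determines $D$ is therefore solvable.

The sideband adds a vector of norm at most $g\eta$ to the source of $\phi_1$. This reduces the component of the source along $g_2$ to no less than $g(1-\eta)$, and feeds the other ground level of sector 2, which is detuned by $\delta_2\ge2\omega_Z$. The source of $\phi_2$ has norm at most $g(p+\eta)$. Adding $\gamma$ times the excited populations proves Eq. (10).

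The quantity $\eta$ increases with $\Delta$, while $p$ decreases with $\Delta$ at fixed $\eta$. For each interval of Table I, we evaluate $\eta$ at the upper endpoint and the explicit factors of $1/\Delta$ at the lower endpoint. The inputs and intermediate values follow, with frequencies divided by $2\pi$.

| $b$ (GHz) | $\omega_Z$ (GHz) | $\delta_e$ (GHz) | $s_1$ | $1/L$ | $p_0$ |
|---|---|---|---|---|---|
| 20 | 15.15 | 280 | 0.433 | 148 | $0.679+88.5\,{\rm GHz}/\Delta$ |
| 60 | 40 | 297 | 0.707 | 1025 | $0.385+187.6\,{\rm GHz}/\Delta$ |

| Interval (THz) | $(\eta,p,\beta)$ at $b=20$ GHz | $(\eta,p,\beta)$ at $b=60$ GHz |
|---|---|---|
| 0.2–0.5 | 0.163, 1.142, 0.031 | 0.102, 1.336, 0.0197 |
| 0.5–1 | 0.252, 0.869, 0.026 | 0.156, 0.768, 0.0078 |
| 1–2 | 0.408, 0.778, 0.042 | 0.252, 0.579, 0.0065 |
| 2–5 | 0.751, 0.733, 0.291 | 0.461, 0.484, 0.0133 |

## 6. Bound on phonon-induced spontaneous emission

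We return to the eight-level model and work to lowest order in the electron-phonon coupling, as in Ref. [1]. Let phonon mode $k$ couple to the two manifolds through arbitrary Hermitian matrices $W_k^g$ and $W_k^e$ of norm at most $h_k$. Define $J(\omega)=2\pi\sum_kh_k^2\,\delta(\omega-\omega_k)$.

The driven state lies below every excited level. Reaching an eigenstate $e$ of $A$ therefore requires absorbing a phonon of frequency $\nu_e\ge\Delta$, where $\nu_e$ is its eigenvalue. The dressed state $e$ has a ground-state admixture $(E_1+\nu_e-H_g)^{-1}D^\dagger e$ and a one-photon admixture of norm at most $g/(\Delta-\delta_2)$.

For $\Delta>\delta_2$, the phonon matrix element between the two dressed states is thus at most

$$h_k\left(\|\chi_1\|+\frac{\|D\|+g\|\phi_1\|}{\Delta-\delta_2}\right)\le h_k\,\alpha\left(1+\frac{\Lambda}{s_1(\Delta-\delta_2)}\right).$$

Summing the golden-rule rates over the four excited states gives

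$$\frac{r_{\rm th}}{\Gamma\alpha^2}\le\frac4\Gamma\left(1+\frac{\Lambda}{s_1(\Delta-\delta_2)}\right)^2\sup_{\omega\ge\Delta}\frac{J(\omega)}{e^{\omega/k_BT}-1}. \tag{S9}$$

We assume $J(\omega)\le\omega$. For comparison, measured orbital relaxation rates at 50 GHz correspond to $J/\omega$ of order $10^{-4}$ or less [19]. With $J(\omega)=\omega$, the right side of Eq. (S9) decreases with $\Delta$. For both fields it is below $10^{-4}$ at 0.5 K and 200 GHz, and below $2\times10^{-4}$ at 4 K and 1.5 THz.

## References

[1] S. Sun *et al.*, Phys. Rev. Lett. **121**, 083601 (2018).

[2] A. Sipahigil *et al.*, Science **354**, 847 (2016).

[3] E. N. Knall *et al.*, Phys. Rev. Lett. **129**, 053603 (2022).

[4] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033804 (2007).

[5] R. A. Cline, J. D. Miller, M. R. Matthews, and D. J. Heinzen, Opt. Lett. **19**, 207 (1994).

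[6] S. Meesala *et al.*, Phys. Rev. B **97**, 205444 (2018).

[7] L. G. C. Wienhoven *et al.*, arXiv:2612.04484.

[8] L. Zhai *et al.*, Appl. Phys. Lett. **117**, 083106 (2020).

[9] X. Cui, B. Lian, T.-L. Ho, B. L. Lev, and H. Zhai, Phys. Rev. A **88**, 011601(R) (2013).

[10] E. Takou and S. E. Economou, arXiv:2105.08594.

[11] C. Santori, D. Fattal, K.-M. C. Fu, P. E. Barclay, and R. G. Beausoleil, arXiv:0907.2482.

[12] T. Close, E. M. Gauger, and B. W. Lovett, arXiv:1206.5826.

[13] C. Hepp *et al.*, Phys. Rev. Lett. **112**, 036405 (2014); C. Hepp, Ph.D. thesis, Universität des Saarlandes (2014).

[14] J. H. Van Vleck, Phys. Rev. **57**, 426 (1940).

[15] M. K. Bhaskar *et al.*, Nature **580**, 60 (2020).

[16] S. W. Ding *et al.*, arXiv:2402.05811.

[17] A. Dietrich *et al.*, New J. Phys. **16**, 113019 (2014).

[18] A. Gokhale *et al.*, arXiv:2611.23046.

[19] K. D. Jahnke *et al.*, New J. Phys. **17**, 043011 (2015).

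[20] F. Reiter and A. S. Sørensen, Phys. Rev. A **85**, 032111 (2012).

[21] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. VII.
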